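\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HP}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\dl}{\mathrm dl}
\newcommand{\wt}{\widetilde}

\title{Strip deformations of decorated crowned surfaces\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panda proved that infinitesimal strip deformations identify the pruned arc complex of a crowned hyperbolic surface with decorated spikes with its projectivised admissible cone. We give a short, self-contained proof. A maximum principle compares two arbitrary weighted arc systems and shows at once that the strip map is injective. This replaces the local study of the map near faces of each codimension, the covering space argument, and Harer's theorem. That the pruned arc complex is a ball becomes a consequence.

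\medskip
\noindent\textbf{Keywords:} strip deformations $\cdot$ arc complex $\cdot$ admissible cone $\cdot$ maximum principle
\end{abstract}

\section{Introduction}

This paper gives a new proof of the parametrisation, by weighted systems of arcs, of the deformations that uniformly lengthen a decorated crowned surface. We begin with the origin of the theorem and its existing proof. We then state the result and describe our argument.

\subsection{Historical context}

\paragraph{Margulis spacetimes.}
Margulis \cite{Ma} discovered proper affine actions of non-abelian free groups on Minkowski space $\R^{2,1}$. Such an action can be read as an infinitesimal deformation of a hyperbolic surface. For convex cocompact surfaces, Goldman--Labourie--Margulis \cite{GLM} showed that the action is proper exactly when the deformation, or its opposite, lengthens all closed geodesics uniformly. The uniformly lengthening deformations are called \emph{admissible}.

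\paragraph{Strip deformations.}
Thurston \cite{Th} lengthened a surface with boundary by cutting it along arcs and inserting hyperbolic strips. Danciger--Gu\'eritaud--Kassel \cite{DGK} proved that, once the shapes of the strips are fixed, each admissible deformation arises in this way from a unique weighted arc system.

\paragraph{Decorated surfaces.}
Panda extended this theorem to surfaces whose spikes carry horoballs, in the sense of Penner \cite{Pe}. She treated polygons in \cite{Pa1} and general crowned surfaces in \cite{Pa2}, where the result is applied to Margulis spacetimes decorated with photons. Gu\'eritaud--Panda \cite{GP} went on to describe the faces of the cone when the arc complex is finite.

The proof in \cite{Pa2} follows the plan of \cite{DGK}. The pruned arc complex is shown to be a ball, using Harer's theorem \cite{Ha} and doubling constructions. The strip map is shown to be a local homeomorphism, with separate arguments in codimensions $0$, $1$ and $2$, the last two taken from \cite{Pa1}. It is then shown to be proper, so that it is a covering of a ball. We know of no proof that follows a different plan.

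\subsection{Main results of the paper}

We prove the main theorem of \cite{Pa2}. The terms are defined in Sections \ref{surf}--\ref{strip}.

\begin{theorem}\label{main}
Let $S$ be a crowned hyperbolic surface with decorated spikes, orientable or not, with decorated metric $m$. Fix a strip template. Then the projectivised infinitesimal strip map $\mathbb Pf$ is a homeomorphism from the pruned arc complex of $S$ onto the projectivised admissible cone $\mathbb P^+\Lambda(m)$.
\end{theorem}

The geodesic representatives, waists and widths in the template are arbitrary, subject to the minimal intersection condition of \cite{DGK}, which concerns complete geodesics. The proof in \cite{Pa2} also uses this condition, and Section \ref{example} shows that the theorem fails without it.

\paragraph{The argument.}
Suppose that two weighted arc systems give the same deformation. Superimpose them, allowing them to cross. Their difference is described by a Killing field on each complementary region. We first look at a region where the Killing form is largest, and then at an arc where the longitudinal motion is largest. Together these show that the two systems coincide (Theorem \ref{inj}). Next, a positivity estimate for affine functions of one variable shows that the cones spanned by arc systems are locally finite in $\Lambda(m)$ (Proposition \ref{proper}). Since arcs can be flipped, these cones must fill $\Lambda(m)$.

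No result on the topology of arc complexes is needed. On the contrary, since $\Lambda(m)$ is convex and open, we recover the fact that the pruned arc complex is an open ball.

\paragraph{Ideas from earlier work.}
Tile maps and the length formula \eqref{sine} come from \cite{DGK}, and from \cite{Pa1,Pa2} for spikes. The idea of maximising the longitudinal motion is also from \cite{DGK}. There and in \cite{Pa2} it is applied to a single triangulation, to prove linear independence. Testing a long arc against a curve that follows it is the idea behind the properness proofs in both papers. Our last step is the usual criterion for a family of simplices to triangulate a convex set (see \cite{DRS}). What we add is the maximum principle for two crossing systems, made possible by the preliminary use of the Killing form, and the short estimate giving properness.

\medskip
Section \ref{prelim} contains two computations with Killing fields. Sections \ref{surf}, \ref{arcs} and \ref{strip} introduce the surfaces, their arc complexes and the strip map. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{example}, which the proof does not use, discusses the hypothesis on templates.

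\section{Preliminaries}\label{prelim}

\subsection{Killing fields}

Let $\g$ be the space of Killing fields of $\HP$. The component of $X\in\g$ along an oriented geodesic $L$ is constant. It is called the \emph{longitudinal motion} and denoted by $\lambda_L(X)$.

Choose upper half-plane coordinates in which $L$ runs from $0$ to $\infty$. Then
\begin{equation}\label{coord}
X=(a+\lambda z-bz^2)\,\partial_z,\qquad a,\lambda,b\in\R .
\end{equation}
At the point $iy$, the component of $X$ along $L$ is $\lambda=\lambda_L(X)$, and its component towards the right of $L$ is $a/y+by$. The discriminant
\[q(X)=\lambda^2+4ab\]
is a multiple of the Killing form, so it is invariant under all isometries. It is positive exactly when $X$ is hyperbolic. Along the geodesic from $t$ to $t'$, the longitudinal motion is
\begin{equation}\label{long}
\lambda_{tt'}(X)=\frac{2a+\lambda(t+t')-2btt'}{t'-t},\qquad \lambda_{t\infty}(X)=\lambda-2bt .
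\end{equation}
To check the first formula, evaluate $X$ at the top of the semicircle. The second is its limit.

For an ideal point $P$, let $\n_P\subset\g$ be the line of fields preserving the horoballs at $P$. These fields have $q=0$, and have no longitudinal motion along geodesics ending at $P$.

\subsection{Strip fields}

\begin{definition}
A \emph{strip field} along $L$, pointing to the right, is a field \eqref{coord} with $\lambda=0$, $a,b\ge0$ and $(a,b)\neq(0,0)$. Its opposite is a strip field pointing to the left.
\end{definition}

If $ab>0$, this is a translation along the perpendicular to $L$ at some point, the \emph{waist}. If $b=0$ it belongs to $\n_\infty$, and if $a=0$ it belongs to $\n_0$. In all cases it is normal to $L$ and does not vanish on $L$. Hence \emph{a strip field has positive longitudinal motion along every geodesic that crosses $L$ in the direction in which the field points.}

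\begin{lemma}\label{kill}
Let $X$ be as in \eqref{coord}, and let $Y$ be a strip field along $L$ pointing to the right.
\begin{enumerate}
\item If $q(X)>\lambda^2$, then $X$ is hyperbolic, with one fixed point strictly on each side of $L$. If the attracting point is on the right, then $q(X+Y)>q(X)$. If it is on the left, then $q(X-Y)>q(X)$.
\item If $q(X)\le\lambda^2$, $\lambda\ge0$ and $b<0$, then $\lambda_{tt'}(X)>\lambda$ whenever $0<t<t'\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $ab>0$, so the two roots have opposite signs. The positive root is attracting if $a,b>0$, and the negative one if $a,b<0$. Adding $Y$ in the first case, or subtracting it in the second, increases $ab$. In (2) we have $ab\le0$, hence $a\geq0$, and the claim follows from \eqref{long}.
\end{proof}

\begin{lemma}\label{harnack}
Let $\delta$ be a geodesic that starts at an ideal point $P$ and crosses $L$ from left to right, at an angle in $[\theta,\pi/2]$ with $\theta>0$. Let $Y$ be a strip field, pointing away from $P$, along $L$ or along a geodesic separating $P$ from $L$. If $P'$ is an ideal point on the right of $L$, or an endpoint of $L$, then
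\[\lambda_{PP'}(Y)\le C_\theta\,\lambda_\delta(Y),\qquad\text{where } C_\theta=\frac2{1-\cos\theta}.\]
\end{lemma}

\begin{proof}
Choose coordinates in which $P=\infty$ and $L$ has endpoints $\pm1$. Then $P'\in[-1,1]$, and $\delta$ ends at a point $c$ with $|c|\le\cos\theta$. The function $h(t)=\lambda_{\infty t}(Y)$ is affine by \eqref{long}, and it is non-negative on $[-1,1]$. Therefore $h(P')\le h(-1)+h(1)\le 2h(c)/(1-|c|)$.
\end{proof}

\section{Crowned surfaces and their decorations}\label{surf}

A \emph{crowned surface} $S$ is a connected, complete hyperbolic surface of finite area with geodesic boundary, without cusps, and with $Q\ge1$ spikes. Its boundary components, called \emph{edges}, are closed geodesics or geodesics joining spikes. A \emph{decoration} is a choice of horoball at each spike. We fix such a decorated metric $m$.

\paragraph{The universal cover.}
We have $S=\wt S/\Gamma$, where $\wt S\subset\HP$ is convex and $\Gamma$ is a convex cocompact free group of isometries, possibly trivial or cyclic. We also call the ideal vertices of $\wt S$ \emph{spikes}. They lie outside the limit set, and $\Gamma$ permutes them freely with $Q$ orbits. Their closure is the ideal boundary $Z$ of $\wt S$.

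The components of $\partial\HP\smallsetminus Z$ are called \emph{gaps}. There is one gap behind each lifted edge. A gap is either bounded by two spikes, or \emph{periodic}, that is, preserved by a translation in $\Gamma$ along the lift of a closed edge. Each spike is an endpoint of two gaps. A \emph{site} is a gap or a spike.

A \emph{horoball connection} is a geodesic $\beta$ joining two spikes; the non-closed edges are examples. Its length $l_\beta$ is the signed distance between the two horoballs. Modulo $\Gamma$, only finitely many connections or closed geodesics have length below a given bound, because $S$ minus small horoballs is compact.

\paragraph{Infinitesimal deformations.}
The velocity of a horoball based at $P$ is an element of $\g/\n_P$. An infinitesimal deformation of $m$ is thus given by a cocycle $u:\Gamma\to\g$ and a class $\xi_P\in\g/\n_P$ for each spike $P$, such that
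\[\xi_{\gamma P}=\gamma_*\xi_P+u(\gamma)\qquad(\gamma\in\Gamma).\]
For $Y\in\g$, replacing $\xi_P$ by $\xi_P+Y$ and $u(\gamma)$ by $u(\gamma)+Y-\gamma_*Y$ gives the same deformation. The quotient is the tangent space $T$ at $m$ to the decorated deformation space. Let $\chi$ be the Euler characteristic of $S$. The group $\Gamma$ has rank $1-\chi$, and no non-zero $Y$ fixes all the horoballs, so
\[N:=\dim T=3(1-\chi)+2Q-3=2Q-3\chi .\]
By the first variation of length, a connection $\beta$ from $P$ to $P'$ has $\dl_\beta=\lambda_\beta(\xi_{P'}-\xi_P)$. Similarly, the closed geodesic of $\gamma\in\Gamma$, with oriented axis $\beta$, has $\dl_\beta=\lambda_\beta(u(\gamma))$.

\begin{definition}
Put $|\beta|=\max(1,l_\beta)$. The \emph{admissible cone} $\Lambda=\Lambda(m)$ consists of those $v\in T$ for which there is $\varepsilon>0$ with
\begin{equation}\label{adm}
\dl_\beta(v)\ge\varepsilon|\beta|\quad\text{for every horoball connection and closed geodesic }\beta.
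\end{equation}
\end{definition}

This cone is convex. Since only finitely many $\beta$ have $l_\beta\le1$, the definition agrees with that of \cite{Pa2}, whether or not the horoballs overlap.

\section{Arcs and the arc complex}\label{arcs}

An \emph{arc} is an isotopy class of embedded paths in $S$ that join an edge to an edge or to a spike, the endpoints being free to slide along edges. We exclude the trivial ones. Thus a lift of an arc joins two distinct gaps, or joins a gap to a spike that is not one of its endpoints. Homotopic arcs are isotopic \cite{Ep}, so the two sites of a lift determine the arc. Each spike is cut off by a \emph{corner arc}, whose lift joins the two adjacent gaps.

\begin{definition}
The simplices of the \emph{arc complex} are the finite sets of distinct arcs that can be realised disjointly. A simplex is \emph{filling} if its arcs cut $S$ into discs with at most one ideal vertex each. The \emph{pruned arc complex} is the union of the interiors of the filling simplices.
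\end{definition}

The following count is all that we need to know about this complex.

\begin{lemma}\label{flip}
There is a filling simplex with $N$ arcs, and none with more. A filling simplex with $N-1$ arcs is contained in two simplices with $N$ arcs.
\end{lemma}

\begin{proof}
Filling simplices exist: take the corner arcs, and cut the rest of $S$ into a disc. Consider one with $k$ arcs. It cuts $S$ into $\chi+k$ discs. Regard each disc $D$ as a polygon whose $n_D$ vertices are the sites met by a lift of $D$. Consecutive vertices are either joined by an arc, or are a spike and an adjacent gap. There are $2k$ sides of the first kind and $2Q$ of the second. Each $n_D$ is at least $3$, since the arcs are non-trivial and distinct. Moreover
\[\sum_D(n_D-3)=2k+2Q-3(\chi+k)=N-k .\]
Hence $k\le N$. No diagonal of $D$ joins two spikes, so every diagonal is an arc that can be added to the simplex. We can therefore add arcs until $k=N$. If $k=N-1$, one disc is a quadrilateral, and its two diagonals give the two simplices.
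\end{proof}

\section{Infinitesimal strip deformations}\label{strip}

\subsection{Templates}

Choose a geodesic representative of each arc, lift it, and prolong the lifts to complete geodesics of $\HP$. We call these geodesics \emph{lines}. Each end of a line lies in a gap or is a spike, and at least one end lies in a gap. There is at most one line with two given sites. Each line has a spike strictly on either side of it.

\begin{definition}
A \emph{strip template} is a choice of representatives satisfying
\begin{itemize}
\item[(M)] distinct lines that end in the same gap are disjoint in $\HP$,
\end{itemize}
together with a $\Gamma$-equivariant choice of strip field along each line, given up to the sign that determines the side to which it points. The field is hyperbolic if both ends of the line lie in gaps. It belongs to $\n_P$ if the line ends at a spike $P$.
\end{definition}

Choosing the fields amounts to choosing the waists and widths of the strips. Condition (M) says that the prolonged representatives intersect minimally. Indeed, under (M), two lines cross only if they have four distinct sites that alternate around the circle, and such a crossing cannot be avoided. In particular, the lines of the arcs of a simplex are pairwise disjoint. Templates exist: for instance, let the lines be orthogonal to the closed edges, and end at one equivariantly chosen point in each non-periodic gap.

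\subsection{Tile maps}

The lines of any finite set of arcs form a locally finite family, and cut $\HP$ into convex \emph{tiles}. Their images in $\HP/\Gamma$ cross finitely many times. So there are finitely many tiles modulo $\Gamma$, and each line is cut into finitely many segments. A tile \emph{touches} a spike if the spike lies in its closure in $\HP\cup\partial\HP$.

A \emph{weighted system} is a sum $x=\sum x_\alpha\alpha$, with $x_\alpha\ge0$, whose support is a simplex or is empty. The \emph{lines of $x$} are those of the arcs in its support. Its \emph{tile map} $\phi_x$ assigns a Killing field to each tile, by the following rule. If $d,d'$ are adjacent along a line of $\alpha$, then
\[\phi_x(d')-\phi_x(d)=x_\alpha Y,\]
where $Y$ is the strip field of that line pointing into $d'$. This determines $\phi_x$ up to an additive constant. Put
\[u(\gamma)=\phi_x(\gamma d)-\gamma_*\phi_x(d),\qquad \xi_P=\phi_x(d)\bmod\n_P\quad\text{for $d$ touching $P$}.\]
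Neither expression depends on $d$. The class of $(u,\xi)$ is the \emph{infinitesimal strip deformation} $f(x)\in T$. It is the velocity of the metrics obtained by inserting strips along the arcs, with widths proportional to the $x_\alpha$. We have $f(x)=\sum x_\alpha f(\alpha)$, and $\mathbb Pf(x)$ denotes the ray through $f(x)$.

Adding up the jumps of $\phi_x$ along a connection $\beta$ gives
\begin{equation}\label{sine}
\dl_\beta(f(x))=\sum_{L\text{ crossing }\beta}x_L\,\lambda_\beta(Y_L).
\end{equation}
Here $L$ ranges over the lines of $x$, $x_L$ is the weight of $L$, and $Y_L$ is its strip field pointing forwards along $\beta$. For a closed geodesic, the same formula holds with the sum taken over one period of the axis. \emph{Every term is positive.}

\begin{lemma}\label{fill}
For each weighted system $x$ there is a constant $C$ such that $0\le\dl_\beta(f(x))\le C|\beta|$ for all $\beta$. Moreover, $f(x)\in\Lambda$ if and only if the support of $x$ is filling.
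\end{lemma}

\begin{proof}
Remove from $\wt S$ an equivariant family of horoballs at the spikes, leaving a set $K$ with $K/\Gamma$ compact. Take them so small that a line of $x$, or a complete geodesic contained in $\wt S$, can enter the removed region at $P$ only if it ends at $P$. Then all the crossings in \eqref{sine} occur on a segment in $K$ of length $l_\beta+O(1)$. By compactness each unit subsegment contributes a bounded amount. This gives the upper bound.

Suppose that $x$ is filling. Every complete geodesic contained in $\wt S$ crosses a line of $x$, for otherwise some disc would have two ideal vertices. The unit vectors based in $K$ and tangent to such geodesics form a compact set modulo $\Gamma$, and crossing is an open condition. So there are $R,\eta>0$ such that, within distance $R$ of any of its points in $K$, such a geodesic has a crossing that contributes at least $\eta$. This gives \eqref{adm}.

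If $x$ is not filling, some tile touches two spikes or is preserved by a non-trivial element of $\Gamma$. Its closure then contains a connection or an axis $\beta$, and $\dl_\beta(f(x))=0$.
\end{proof}

\section{Main theorem}\label{proof}

\subsection{Injectivity}

\begin{theorem}\label{inj}
If two weighted systems $x,y$ satisfy $f(x)=f(y)$, then $x=y$.
\end{theorem}

\begin{proof}
After subtracting $\min(x_\alpha,y_\alpha)$ from both weights of each arc $\alpha$, we may assume that $x$ and $y$ have no arc in common. Suppose that they are not both zero. Colour the lines of $x$ red and those of $y$ blue. Lines of the same colour are disjoint.

Normalise $\phi_x$ and $\phi_y$ so that they give the same pair $(u,\xi)$. On the tiles cut out by the red and blue lines together, the map $\psi=\phi_x-\phi_y$ has the following properties.
\begin{itemize}
\item[(a)] $\psi(\gamma d)=\gamma_*\psi(d)$ for all $\gamma\in\Gamma$.
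\item[(b)] If $d$ touches a spike $P$, then $\psi(d)\in\n_P$.
\item[(c)] Crossing a red line adds to $\psi$ a strip field pointing forwards. Crossing a blue line subtracts one.
\end{itemize}
By (c), the two tiles adjacent to a segment of a line have the same longitudinal motion along it. By (a), the absolute values of these motions form a finite set. Let $M\geq 0$ be the largest.

\medskip
\noindent\emph{Step 1: every tile $d$ satisfies $q(\psi(d))\le M^2$.}

Choose $d$ maximising $q(\psi(d))$, as we may by (a), and suppose that the maximum exceeds $M^2$. Then $X=\psi(d)$ is hyperbolic, so $d$ touches no spike, by (b). Apply Lemma \ref{kill}(1) to each side of $d$, oriented so that $d$ is on its left. By (c) and maximality, the repelling point of $X$ lies strictly beyond every red side, and the attracting point lies strictly beyond every blue side. The half-planes beyond two sides of the same colour are disjoint. Hence $d$ has at most one side of each colour.

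The ideal boundary of $d$ therefore consists of one or two closed intervals, possibly reduced to points, bounded by ends of lines. Each interval contains no spike, so it lies in a single gap. If $d$ has one side, that line has both ends in one gap. If $d$ has two crossing sides, they end in the same gap, against (M). If $d$ has two disjoint sides, they are distinct lines with the same sites. All three cases are impossible.

\medskip
\noindent\emph{Step 2: the value $M$ cannot be attained.}

Take an oriented line $L$ having a segment with longitudinal motion $M$. Exchanging $x$ and $y$ if necessary, and reversing $L$ accordingly, we may assume that $L$ is blue. It is crossed only by red lines, so by (c) the longitudinal motion does not decrease as we advance along $L$. It thus equals $M$ on the last segment. If $M>0$, then $L$ ends in a gap, by (b). If $M=0$, we choose the orientation so that it does. Call this gap $G$, and take coordinates \eqref{coord} in which $L$ runs from $0$ to $\infty\in G$.

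The strip field of $L$ has $b>0$, because $\infty$ is not a spike. So the coefficient $b$ of $\psi$ strictly decreases when we cross the last segment from left to right. It is therefore negative on the right or positive on the left. Reflection in $L$ exchanges these two cases, so we may assume that the tile $d$ on the right has $b<0$. By Step 1 and Lemma \ref{kill}(2),
\begin{equation}\label{beat}
\lambda_{tt'}(\psi(d))>M\qquad\text{whenever }0<t<t'\le\infty .
\end{equation}

Now follow the boundary of $d$ up $L$ to $\infty$, and continue along $G$. One of two things happens.
\begin{itemize}
\item We reach a side of $d$ on another line $L'$ ending in $G$, possibly at $\infty$ itself. By (M), $L'$ lies to the right of $L$. It does not end at $0$, since it would then have the same sites as $L$. So \eqref{beat} applies to $L'$ and contradicts the definition of $M$.
\item We reach an endpoint $t$ of $G$ without meeting a line. Then $G$ is not periodic, since otherwise we would have met a translate of $L$. So $t$ is a spike touched by $d$, and $t>0$ because the arc of $L$ is non-trivial. By (b), $\lambda_{t\infty}(\psi(d))=0$, which contradicts \eqref{beat}.\qedhere
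\end{itemize}
\end{proof}

\subsection{Properness}

\begin{proposition}\label{proper}
Let $U\subset T$ be a bounded set on which \eqref{adm} holds with a fixed $\varepsilon>0$. Only finitely many arcs occur in the weighted systems $x$ with $f(x)\in U$.
\end{proposition}

\begin{proof}
We first choose finitely many connections against which to test the lines. Suppose that a gap $G$ is bounded by spikes. By (M), every line ending in $G$ lies weakly between the lines of the two corner arcs at those spikes. Suppose instead that the stabiliser of $G$ is generated by a translation $\gamma$, and that some line $L_0$ ends in $G$. Then every line ending in $G$ lies weakly between $L_0$ and $\gamma L_0$, up to a power of $\gamma$.

In either case, take a spike strictly beyond each of the two bounding lines, and join these spikes by a connection. The geodesics that weakly separate the two bounding lines form a compact family, and all of them cross this connection. They therefore cross it at angles bounded away from $0$. There are finitely many orbits of gaps. So we obtain finitely many gaps $G_j$, connections $\delta_j$, and an angle $\theta>0$ with this property:
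\begin{quote}
if a line ends in a gap $G$, then for some $j$ and some $\gamma\in\Gamma$ we have $G=\gamma G_j$, and the line crosses $\gamma\delta_j$ at an angle at least $\theta$.
\end{quote}
Let $B>0$ be an upper bound for the $\dl_{\delta_j}$ on $U$.

Now let $v=f(x)\in U$, and let $L$ be a line of $x$, oriented so that it starts in a gap. Let $\delta$ be the connection given above for that gap, and let $P$ be its endpoint on the left of $L$. If $L$ ends in a gap, let $\delta'$ be the connection given for that gap, and let $P'$ be its endpoint on the right of $L$. If $L$ ends at a spike, let $P'$ be that spike. Consider the connection $\beta$ from $P$ to $P'$.

The lines of $x$ are disjoint. So any of them that crosses $\beta$ equals $L$, or separates $P$ from $L$, or separates $P'$ from $L$. In the first two cases it also crosses $\delta$. By Lemma \ref{harnack}, its term in \eqref{sine} for $\beta$ is then at most $C_\theta$ times its term for $\delta$. The third case occurs only if $L$ ends in a gap, and the same bound then holds with $\delta'$. Since all terms are positive,
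\[\varepsilon|\beta|\le\dl_\beta(v)\le2C_\theta B .\]

Thus the pair $(P,P')$ belongs to one of finitely many $\Gamma$-orbits. Since $\Gamma$ acts freely on spikes, a given spike is an endpoint of $\gamma\delta_j$ for only finitely many pairs $(\gamma,j)$. Hence $(P,P')$ determines the two sites of $L$, and so $L$ itself, up to finitely many choices.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a simplex $\sigma$, let $C(\sigma)$ be the set of all $f(x)$ such that $x$ has support $\sigma$. By Theorem \ref{inj}, the vectors $f(\alpha)$, $\alpha\in\sigma$, are linearly independent, and the relatively open simplicial cones $C(\sigma)$ are pairwise disjoint. By Lemma \ref{fill}, $C(\sigma)$ lies in $\Lambda$ if $\sigma$ is filling, and is disjoint from $\Lambda$ otherwise. Let $F\subset\Lambda$ be the union of the filling cones. It remains to show that $F=\Lambda$ and that $f^{-1}$ is continuous.

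\paragraph{Local finiteness.}
A simplex with $N$ arcs gives a basis of $T$. Applying the upper bound of Lemma \ref{fill} to its vectors, we get $|\dl_\beta(v)|\le C\|v\|\,|\beta|$ for all $v$ and $\beta$, where $\|\cdot\|$ is any norm on $T$. So each point of $\Lambda$ has a bounded neighbourhood in $T$ on which \eqref{adm} holds with a fixed $\varepsilon$. In particular $\Lambda$ is open. By Proposition \ref{proper}, such a neighbourhood meets only finitely many cones.

The closure of a cone is a union of cones, together with the origin. It follows that $F$ is closed in $\Lambda$. It also follows that $f^{-1}$ is continuous on $F$, being locally glued from finitely many linear maps on closed sets.

\paragraph{Surjectivity.}
Let $\Lambda'$ be obtained from $\Lambda$ by removing the cones of dimension at most $N-2$. They form a locally finite family of codimension at least $2$ in a convex open set, so $\Lambda'$ is connected and dense in $\Lambda$.

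The set $F\cap\Lambda'$ is non-empty and closed in $\Lambda'$. It is also open. Indeed, a cone of dimension $N$ is open in $T$. A filling cone of dimension $N-1$ is a face of two cones of dimension $N$, by Lemma \ref{flip}. These two are disjoint, so they lie on opposite sides of it, and the three cones together form an open set. Hence $\Lambda'\subset F$. Since $F$ is closed in $\Lambda$, we conclude that $F=\Lambda$.

Thus $f$ is a homeomorphism from the set of filling weighted systems onto $\Lambda$. It commutes with positive scaling, so it descends to a homeomorphism from the pruned arc complex onto $\mathbb P^+\Lambda$. \qed

\section{The hypothesis on templates}\label{example}

One might hope to replace (M) by the requirement that the arcs be disjoint inside $S$ only. We show that the strip map need not then be injective, even if all waists lie in $S$.

Let $\mu$ be large, and put $g(z)=-\mu\bar z$ and $P_k=(-\mu)^k$. Take the points $P_k$ as spikes and $\Gamma=\langle g^2\rangle$. Then $S$ is an annulus with two spikes, $N=4$, and $g$ induces a symmetry of $S$. Write $l_{i,j}$ for the length of $P_iP_j$. The lengths $l_{0,2},l_{-1,1},l_{0,1},l_{-1,0}$ belong to an ideal triangulation, so they are coordinates \cite{Pe}. In these coordinates, for any arc $\alpha$ equipped with a strip,
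\[f(\alpha)-f(g\alpha)=(A,-A,B,-B),\]
where $A=(\dl_{0,2}-\dl_{-1,1})(f(\alpha))$ and $B=(\dl_{0,1}-\dl_{-1,0})(f(\alpha))$. We find two arcs with the same ratio $B/A$. In \eqref{sine}, a crossing at angle $\vartheta$ and at distance $r$ from the waist contributes a fixed multiple of $\cosh r\,\sin\vartheta$.

\paragraph{The first arc.}
Let $\alpha$ lie on the geodesic from $1+e$ to $-\mu/2$, where $e=1/11$. Write heights as $\tau\sqrt\mu$. As $\mu\to\infty$, the abscissae of $\alpha$, $P_0P_2$, $P_0P_1$ and $P_{-1}P_1$ tend to
\[1+e-2\tau^2,\qquad 1,\qquad 1-\tau^2,\qquad -\tau^2 .\]
So $\alpha$ crosses these three connections at $\tau^2\to e/2$, $e$ and $1+e$, with angles asymptotic to $4\tau/\sqrt\mu$, $2\tau/\sqrt\mu$ and $2\tau/\sqrt\mu$. It crosses no lift of $P_{-1}P_0$. Put the waist at the middle crossing, so that $\cosh r\sim(\tau^2+e)/(2\tau\sqrt e)$. The three contributions are then asymptotically proportional to $3e$, $2e$ and $1+2e$. Hence $B/A\to2e/(e-1)=-1/5$.

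\paragraph{The second arc.}
Let $\alpha'$ be the corner arc at $P_0$ lying on the geodesic from $1/3$ to $3$. In the coordinate $1/(1-z)$, this geodesic is the semicircle with centre $1/2$ and radius $1$, and $P_0=\infty$. The points $P_1,P_2$ tend to $0$, and $P_{-1},P_{-2}$ tend to $1$. Put the waist at abscissa $1/2+s$, with $|s|<1/2$. The vertical over $1/2+t$ receives a contribution proportional to $1-st$. Hence $B/A\to s/2$.

\medskip
For large $\mu$ we can therefore choose $s$, near $-2/5$, so that the two ratios agree. The vectors $f(\alpha),f(g\alpha),f(\alpha'),f(g\alpha')$ are then linearly dependent. Yet the four arcs are disjoint in $S$: the lifts of $\alpha$ and $g\alpha$ stay within bounded distance of the points $i\mu^{k+1/2}$, and those of $\alpha'$ and $g\alpha'$ within bounded distance of the points $i\mu^k$. They span a top-dimensional simplex on whose interior $\mathbb Pf$ is not injective. Condition (M) fails here, because $1/3<1+e<3$ and so the prolongations of $\alpha$ and $\alpha'$ cross.

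\end{document}
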